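# Exactness and quantum metrics from length functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes associated a spectral triple to each proper length function on a discrete group, and Rieffel asked when it makes the reduced group C\*-algebra a compact quantum metric space. We prove that every countable exact group has such a length function. It can be obtained from any proper length function by a perturbation of arbitrarily slow growth, and the matricial form of the conclusion characterizes exactness. In contrast, we construct a finitely generated group with rapid decay on which no length function works, answering a question of Christ and Rieffel. We also show that no word length works on the solvable Baumslag–Solitar groups, on lamplighter groups, or on hyperbolic torus-bundle groups.

## 1. Introduction

A *length function* on a countable group $G$ is a symmetric subadditive map $\ell:G\to[0,\infty)$ vanishing exactly at $e$. It is *proper* if its balls are finite. Let $\ell$ act on $\ell^2(G)$ by multiplication and $\mathbb CG$ by left convolution. Following Connes [Co], put
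$$L_\ell(f)=\|[\ell,f]\|.$$
Call $\ell$ **metric** if $(\mathbb CG,L_\ell)$ is a compact quantum metric space. This means that $\sup\{|\varphi(f)-\psi(f)|:L_\ell(f)\le1\}$ metrizes the weak\* topology on the states of $C_r^*(G)$.

More generally, let $\alpha$ be an action of $G$ on a C\*-algebra $B\subset B(\mathcal K)$. A finite sum $a=\sum a_g\lambda_g\in B\rtimes_rG$ acts on $\ell^2(G;\mathcal K)$ with matrix $(\alpha_{x^{-1}}(a_{xy^{-1}}))_{x,y}$, and we again put $L_\ell(a)=\|[\ell,a]\|$.

Call $\ell$ **completely metric** if the following hold uniformly over all $n$ and all $a\in M_n(\mathbb CG)$:

- $\operatorname{dist}(a,M_n(\mathbb C))\le C\,L_\ell(a)$ for some constant $C$.
- For each $\varepsilon>0$ there is a finite-rank unital completely positive (u.c.p.) map $\Phi:C_r^*(G)\to B(\ell^2G)$ with $\|a-(\mathrm{id}\otimes\Phi)(a)\|\le\varepsilon L_\ell(a)$.

By Arveson's extension theorem, this is Kaad's notion of a matrix compact quantum metric space [Ka].

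### Previous results

The metric property is known for:

- word lengths on $\mathbb Z^d$ (Rieffel [Ri]);
- word lengths on hyperbolic groups (Ozawa–Rieffel [OR]), and weakly geodesic hyperbolic lengths on these groups (Austad [A2]);
- lengths of bounded doubling, including word lengths on virtually nilpotent groups (Christ–Rieffel [CR]);
- products of a word-length example with a finitely generated abelian, finite or infinite dihedral group (Austad–Kyed [AK]).

Austad [A1] extended the problem to étale groupoids and gave a criterion in terms of Fourier multipliers. Crossed products by groups of polynomial growth are treated in [AKK].

A finitely generated group has *rapid decay* if $\|f\|\le C(1+r)^s\|f\|_2$ whenever $f$ is supported in the ball of radius $r$. For such groups, sufficiently many iterated commutators give a quantum metric [AC]. Christ and Rieffel [CR] asked whether their theorem, which uses one commutator, extends to all groups with rapid decay.

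The first non-metric word lengths were found by Klisse [Kl], on $(\mathbb Z/2)\wr F_d$ with $d\ge2$. He asked whether there are amenable examples, or examples with rapid decay. Austad and Kyed [AK] showed that the standard length on $F_2$ is not completely metric.

### New results

A group is *exact* if its reduced C\*-algebra is exact. All amenable, linear and hyperbolic groups are exact.

**Theorem A.** *Let $G$ be a countable exact group, and let $\ell_0$ and $\kappa$ be proper length functions on $G$. There is a length function $\ell$ with*
$$\ell_0\le\ell\le\ell_0+\kappa$$
*that is metric and completely metric. Moreover, for every $\varepsilon>0$ there is $C_\varepsilon$ such that*
$$\|a\|\le\varepsilon L_\ell(a)+C_\varepsilon\max_g\|a_g\|\tag{1}$$
*for every $G$-C\*-algebra $B$ and every finite sum $a\in B\rtimes_rG$.*

*Conversely, a countable group with a completely metric length function is exact.*

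The function $\kappa$ may grow as slowly as we like. For example, $\ell_0$ may be a word length and $\kappa=\delta\log(1+\ell_0)$ with $\delta>0$. The length $\ell$ comes from a Baire category argument and is in general not a word length. To my knowledge, no metric length function was previously known on $SL_3(\mathbb Z)$, or on any finitely generated amenable group of exponential growth.

For this $\ell$, the question posed in [A1] has a positive answer for every transformation groupoid.

**Corollary.** *Let $G$ and $\ell$ be as in Theorem A, and let $G$ act by homeomorphisms on a compact metric space $(Z,d)$. Put $d_g(z,z')=\max\{d(z,z'),d(gz,gz')\}$. Then Austad's seminorm*
$$L(f)=\max\Big\{L_\ell(f),\ \sup_g\operatorname{Lip}_{d_g}f(g,\cdot)\Big\}$$
*makes $\{f\in C_c(G\ltimes Z):L(f)<\infty\}$ a compact quantum metric space.*

Exactness cannot be dropped from the scalar statement, nor replaced by rapid decay.

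**Theorem B.** *There is a finitely generated group $G$ with rapid decay such that no length function on $G$, or on any countable group containing $G$, is metric. There is also a finitely presented group with no metric length function.*

The perturbation in Theorem A is needed even for finitely presented metabelian groups.

**Theorem C.** *No word length, and no length function at bounded distance from one, is metric on any of the following groups:*

1. *a finitely generated group $A\rtimes\mathbb Z$, where $A$ is abelian and not finitely generated, such as $BS(1,n)$ for $n\ge2$ or $(\mathbb Z/2)\wr\mathbb Z$;*
2. *$\mathbb Z^d\rtimes_t\mathbb Z$, where $d\ge2$ and $t$ has no eigenvalue of modulus one;*
3. *$K\wr Q$, where $K\ne0$ is finitely generated abelian and $Q$ is finitely generated and not virtually cyclic.*

Theorems B and C answer the questions of Christ–Rieffel and Klisse quoted above. Whether the metric property of a word length can depend on the generating set is not decided here.

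Throughout, $C$ denotes a constant that may change from line to line.

## 2. A criterion

By [OR, Proposition 1.3], a \*-invariant seminorm $L$ with $L(1)=0$ defines a compact quantum metric space if and only if $\{a:L(a)\le1,\ \varphi(a)=0\}$ is totally bounded. Here $\varphi$ is any fixed state. We also note that the $(g,e)$ entry of the commutator gives
$$\ell(g)\|a_g\|\le L_\ell(a).\tag{2}$$

**Lemma 1.** *A length function $\ell$ fails to be metric if and only if there are $f_n\in\mathbb CG$ with $\|f_n\|=1$, $f_n\to0$ pointwise, and $\sup_nL_\ell(f_n)<\infty$.*

*Proof.* Let $\mathcal B=\{f:f(e)=0,\ L_\ell(f)\le1\}$. If $\mathcal B$ is not totally bounded, it contains a uniformly separated sequence. By (2) we may assume that this sequence converges pointwise. The normalized differences of consecutive terms are as required.

Conversely, suppose that $(f_n)$ is given and $\mathcal B$ is totally bounded. Then a subsequence converges in norm. Its limit has norm one and all Fourier coefficients zero, which is impossible. ∎

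Since $L_{\ell'}(f)\le L_\ell(f)+2\|\ell-\ell'\|_\infty\|f\|$, bounded perturbations do not affect the metric property.

## 3. Proof of Theorem A

Limits of translates of $\ell$ give lower bounds for $L_\ell$, an idea that goes back to [Ri]. We choose $\ell$ so that the differences of these limits include all bounded Lipschitz functions for a suitable pseudometric. Exactness then turns bounds on these commutators into (1).

For finite $G$ the theorem is trivial, so assume that $G$ is infinite.

### 3.1. A compact family of length functions

Put $m=\min_{g\ne e}\kappa(g)$ and $\theta=\frac13\sqrt{m\kappa}$. Then $\theta$ is a proper length function and $3\theta\le\kappa$. Since $\sqrt{s+t}\le\sqrt s+\frac12\sqrt t$ for $s\ge t\ge0$, we have
$$\theta(xy)\le\max\{\theta(x),\theta(y)\}+\tfrac12\min\{\theta(x),\theta(y)\}.\tag{3}$$

Let $\Gamma=(G\times G)\rtimes\langle\sigma\rangle$, where the involution $\sigma$ swaps the factors. It acts on the set $G$ by $(a,b)x=axb^{-1}$ and $\sigma x=x^{-1}$. The function $|(a,b)\sigma^i|=\theta(a)+\theta(b)$ is symmetric and subadditive, and has finite sublevel sets. Hence
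$$\rho(x,y)=\min\{|\gamma|:\gamma x=y\}$$
is a pseudometric on $G$ with finite balls.

Let $\mathcal V$ be the set of functions $v:G\to[0,\infty)$ that vanish at $e$ and are 1-Lipschitz for $\rho$. Each satisfies $v\le\theta$ and $v(x^{-1})=v(x)$. Under pointwise convergence, $\mathcal V$ is compact and metrizable. Put
$$\ell_*=\ell_0+2\theta,\qquad \ell_v=\ell_*+v .$$
If $\theta(x)\ge\theta(y)$, then (3) and the bound $v(xy)\le v(x)+\theta(y)$ give
$$2\theta(xy)+v(xy)\le2\theta(x)+v(x)+2\theta(y).$$
The other case is symmetric. So every $\ell_v$ is a length function between $\ell_0$ and $\ell_0+\kappa$.

### 3.2. A limit with amenable stabilizer

Let $FC(G)$ be the subgroup of elements with finite conjugacy class. It is amenable, because each of its finitely generated subgroups has centre of finite index.

For $a\notin FC(G)$, the set $\{z:z^{-1}az=b\}$ is empty or a coset of a subgroup of infinite index. By B. H. Neumann's lemma, finitely many cosets of infinite-index subgroups cannot cover $G$. We can therefore choose $z_n\to\infty$ such that $z_n^{-1}az_n\to\infty$ for every $a\notin FC(G)$.

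After passing to a subsequence, we may assume that:

- $\beta(x)=\lim_n\big(\ell_*(xz_n)-\ell_*(z_n)\big)$ exists for every $x$;
- the indicator functions of the stabilizers $\operatorname{Stab}_\Gamma(z_n)$ converge pointwise to that of a subgroup $H$.

If $(a,b)\in H$, then $b=z_n^{-1}az_n$ for all large $n$, so $a,b\in FC(G)$. Thus **$H$ is amenable**.

The map $x\mapsto\bar x=(x,e)H$ embeds $G$ in $\Gamma/H$. Define a pseudometric on $G$ by
$$d(x,y)=\min\{|\gamma|:\gamma\bar x=\bar y\}.$$
For fixed $x$ and $y$,
$$\rho(xz_n,yz_n)=d(x,y)\quad\text{for all large }n.\tag{4}$$
Indeed, both minima may be taken over the finite set $\{|\gamma|\le\theta(yx^{-1})\}$, and on this set the two conditions eventually agree.

Let $\mathcal H$ be the set of bounded nonnegative functions on $G$ that are 1-Lipschitz for $d$.

**Lemma 2.** *For all $v$ in a dense $G_\delta$ subset of $\mathcal V$, the inequality*
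$$\|[h,a]\|\le2L_{\ell_v}(a)$$
*holds for every $h\in\mathcal H$, every $B$, and every finite sum $a\in B\rtimes_rG$.*

*Proof.* Fix $h\in\mathcal H$, a finite set $E\subset G$ and $j\ge1$. Consider the open set
$$U(h,E,j)=\Big\{v\in\mathcal V:\ \max_{x\in E}|v(xz_n)-h(x)|<1/j\ \text{ for some }n\ge j\Big\}.$$

We claim that it is dense. Take $v_0\in\mathcal V$ and a finite set $E_0\ni e$. For large $n$, (4) holds on $E$ and $\rho(E_0,Ez_n)>\max_{E_0}v_0+\sup h$. Define $w$ on $E_0\sqcup Ez_n$ by $w=v_0$ on $E_0$ and $w(xz_n)=h(x)$. Then $w$ is 1-Lipschitz. Its extension $x\mapsto\min_y(w(y)+\rho(x,y))$ lies in $U(h,E,j)$ and agrees with $v_0$ on $E_0$. This proves the claim.

Intersect these sets over all $E$ and $j$, and over a countable pointwise dense set of $h\in\mathcal H$. By Baire's theorem the result is a dense $G_\delta$. For $v$ in it and any $h\in\mathcal H$, there is a subsequence along which $v(xz_n)\to h(x)$ for all $x$.

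Let $(T_{xy})$ be the matrix of $a$. Then $T_{xz,yz}=\alpha_{z^{-1}}(T_{xy})$, and $\alpha_{z^{-1}}$ is completely isometric. So for every finite $E$,
$$\Big\|\big((\ell_v(xz_n)-\ell_v(yz_n))T_{xy}\big)_{x,y\in E}\Big\|\le L_{\ell_v}(a).$$
Pass to the limit along the subsequence and take the supremum over $E$. This gives $\|[\beta+h,a]\|\le L_{\ell_v}(a)$. The same bound holds with $h=0$, and the lemma follows by subtraction. ∎

### 3.3. From commutators to norms

The next lemma is a quantitative relative of the quasi-locality theorem of Špakula and Zhang [SZ]. Its proof uses metric sparsification [CTWY], obtained by random rounding in the spirit of [KT].

**Lemma 3.** *For every $R>0$ there is $N$ such that every bounded operator $T$ on $\ell^2(G;\mathcal K)$, for any Hilbert space $\mathcal K$, satisfies*
$$\|T\|\le\frac4R\sup_{h\in\mathcal H}\|[h,T]\|+2N\sup_{x,y}\|T_{xy}\|.$$

*Proof.* Let $E=\{s\in\Gamma:|s|\le R\}$ and $\delta=1/(16|E|)$. The group $\Gamma$ is exact, so it has property A [BO, Theorem 5.1.6]. That is, there are a finite set $F\subset\Gamma$ and probability measures $\mu_\gamma$ supported on $F\gamma$ with
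$$\|\mu_{s\gamma}-\mu_\gamma\|_1\le\delta\qquad(s\in E,\ \gamma\in\Gamma).$$
Put $N=|F|$.

*Descent to $\Gamma/H$.* Replace $\mu_\gamma(t)$ by the value of a left-invariant mean on the function $H\ni k\mapsto\mu_{\gamma k}(tk)$. This preserves the properties above and gives $\mu_{\gamma k}(tk)=\mu_\gamma(t)$ for $k\in H$. Pushing forward, we obtain probability measures $\nu_p$ on $\Gamma/H$, indexed by $p\in\Gamma/H$. Each $\nu_p$ is supported on $Fp$, and $\|\nu_{sp}-\nu_p\|_1\le\delta$ for $s\in E$.

*A random partition.* Take independent exponential random variables $(\omega_t)_{t\in\Gamma/H}$ of mean one. Let $\pi(p)$ be the point $t$ that minimizes $\omega_t/\nu_p(t)$.

Fix $q=sp$ with $s\in E$. Let $m_t$ and $M_t$ be the minimum and maximum of $\nu_p(t)$ and $\nu_q(t)$. If $\omega_t/m_t<\omega_u/M_u$ for all $u\ne t$, then $\pi(p)=\pi(q)=t$. This event has probability at least $m_t/\sum_uM_u$. Therefore
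$$\mathbb P(\pi(p)=\pi(q))\ge\frac{1-\delta/2}{1+\delta/2}\ge1-\delta .$$

Define
$$\Omega=\{x\in G:\pi(s\bar x)=\pi(\bar x)\text{ for all }s\in E\},\qquad\Omega_t=\{x\in\Omega:\pi(\bar x)=t\}.$$
Then $\mathbb P(x\notin\Omega)\le1/16$ for every $x$. Each $\Omega_t$ has at most $N$ points, and distinct sets $\Omega_t$ are at $d$-distance greater than $R$.

*The estimate.* Write $T_\Omega$ for the compression of $T$ to $\Omega$, and put $\Lambda=\sup_{h\in\mathcal H}\|[h,T]\|$. For any choice of signs, let $u=\sum_t\pm1_{\Omega_t}$. The function $\min\{R,d(\cdot,\{u=-1\})\}$ belongs to $\mathcal H$ and equals $R(u+1)/2$ on $\Omega$. Hence
$$\|T_\Omega-uT_\Omega u\|=\|[u,T_\Omega]\|\le2\Lambda/R.$$
The weak average of $uT_\Omega u$ over independent signs is $\bigoplus_tT_{\Omega_t}$. It follows that
$$\|T_\Omega\|\le2\Lambda/R+N\sup_{x,y}\|T_{xy}\|.$$

Given unit vectors $\xi,\eta$, some outcome satisfies $\|1_{\Omega^c}\xi\|^2+\|1_{\Omega^c}\eta\|^2\le1/8$. For that outcome, $|\langle T\xi,\eta\rangle|\le\|T_\Omega\|+\frac12\|T\|$. Taking the supremum over $\xi,\eta$ proves the lemma. ∎

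### 3.4. Conclusion

Let $\ell=\ell_v$ with $v$ as in Lemma 2. Lemmas 2 and 3 give (1).

*The length $\ell$ is metric.* Suppose that $f_n\to0$ pointwise and $L_\ell(f_n)$ is bounded. Then $\max_g|f_n(g)|\to0$, by (2) and properness. So $\|f_n\|\to0$ by (1), and Lemma 1 applies.

*It is completely metric.* The first condition follows from (1) and (2), applied to $a-a_e$.

For the second, let $(\mu_x)_{x\in G}$ be property A measures on $G$, and put $k(x,y)=\langle\mu_x^{1/2},\mu_y^{1/2}\rangle$. Schur multiplication by $k$ is u.c.p. Its restriction $\Phi$ to $C^*_r(G)$ has finite rank, since $k(x,y)=0$ when $xy^{-1}$ lies outside a finite set. Since $\ell$ is proper and $0\le1-k(x,y)\le\frac12\|\mu_x-\mu_y\|_1$, we can make
$$\eta=\sup_{x\ne y}\frac{1-k(x,y)}{\ell(xy^{-1})}$$
as small as we wish.

Let $T=a-(\mathrm{id}\otimes\Phi)(a)$. Schur multiplication commutes with $[h,\cdot]$, so $\|[h,T]\|\le4L_\ell(a)$ for $h\in\mathcal H$. By (2), $\|T_{xy}\|\le\eta L_\ell(a)$. Lemma 3 gives
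$$\|T\|\le(16/R+2N\eta)L_\ell(a).$$
Choose first $R$ and then $k$.

*The converse.* Suppose that some length function on $G$ is completely metric, and put $A=C_r^*(G)$. Then there are finite-rank u.c.p. maps $\Phi_n:A\to B(\ell^2G)$ converging pointwise in norm to the inclusion.

Let $J$ be an ideal in a C\*-algebra $D$, and let $x$ lie in the kernel of $A\otimes_{\min}D\to A\otimes_{\min}(D/J)$. All slices $(\varphi\otimes\mathrm{id})(x)$ with $\varphi\in A^*$ lie in $J$. Hence $(\Phi_n\otimes\mathrm{id})(x)\in B(\ell^2G)\otimes_{\min}J$, and so the limit $x$ lies there too. For an approximate unit $(e_i)$ of $J$, we get $x=\lim x(1\otimes e_i)\in A\otimes_{\min}J$. Thus $A$ is exact. ∎

*Proof of the Corollary.* Fix $z_0\in Z$, and suppose that $L(f_n)\le1$ and $f_n(e,z_0)=0$. For each $g$, the functions $f_n(g,\cdot)$ are equicontinuous. They are bounded by $1/\ell(g)$ if $g\ne e$, and by $\operatorname{diam}Z$ if $g=e$. By Arzelà–Ascoli and properness, a subsequence is uniformly Cauchy on $G\times Z$. By (1) it is Cauchy in norm. The total boundedness criterion of Section 2 now applies. ∎

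## 4. Proof of Theorem B

Averaging over an expander has uniformly bounded commutator with all 1-Lipschitz functions; compare [LNSZ]. We realize such averages in a group algebra by embedding expanders with large symmetry groups in a Cayley graph.

The construction uses Gromov's graphical small cancellation [Gr], Osajda's local lemma method [Os], and covers of labelled graphs as in [AO]. Rapid decay was proved for classical $C'(1/10)$ groups in [AD]. Alekseev and Finn-Sell [AF] recently proved it for certain graphical groups by controlling the number of vertices in overlaps. We need an estimate that also tracks the symmetry groups, so we give a full proof. It follows the triangle-centre method of [DS].

### 4.1. The graphs and their labels

Let $\Theta_n$ be the oriented Cayley graph of $SL_2(\mathbb Z/3^n)$ for the generators $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. It is connected and 4-regular, with at most $27^n$ vertices.

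These matrices freely generate a finite-index subgroup of $SL_2(\mathbb Z)$. A word of length $t$ has entries of modulus at most $3^t$, so $\Theta_n$ has girth at least $n$. By Selberg's theorem the graphs $\Theta_n$ have a uniform spectral gap [Lu, §4.4].

For $k\ge1$, choose $m_k$ with $k^{16}\le27^{m_k}<27k^{16}$, and put
$$X_k=\Theta_{100k},\qquad Y_k=\Theta_{100k+m_k}.$$
Then $Y_k\to X_k$ is a regular cover, whose deck group $A_k$ has order $27^{m_k}$. The spectral gap gives
$$\operatorname{diam}Y_k\le Ck,\qquad\operatorname{Var}_{Y_k}(h)\le C\quad\text{for every 1-Lipschitz }h.\tag{5}$$
Below, label-preserving maps are also required to preserve orientations.

**Lemma 4.** *The edges of the graphs $X_k$ can be labelled by one finite set $S$ so that:*

1. *adjacent edges have different labels;*
2. *if $j\le k$ and a labelled tree with $j$ edges has label-preserving embeddings $\phi$ in $X_j$ and $\psi$ in $X_k$, then $j=k$ and $\phi=\psi$.*

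*Proof.* Let $K=27^{102}$ and $|S|=q=(16K)^2$. Suppose that $X_1,\dots,X_{k-1}$ have been labelled. Label the edges of $X_k$ independently and uniformly at random.

A *bad event of type $j\le k$* is specified by orientation-preserving embeddings $\phi:T\to X_j$ and $\psi:T\to X_k$ of an oriented tree with $j$ edges. When $j=k$, we require $\phi(\epsilon)\ne\psi(\epsilon)$ for every edge $\epsilon$. The event is that all corresponding labels agree. We also count equality of the labels of two adjacent edges as a bad event of type 1.

An event of type $j$ depends on at most $2j$ edges and has probability at most $q^{-j/2}$. The only case needing comment is $j=k$. There the equalities partition at least $k$ edges into classes of size at least two.

Each edge of $X_k$ is involved in at most $K^j$ events of type $j$. Indeed, a pair of embeddings is determined by the two images of a walk of length $2j$ around $T$. One image may be taken to start at the initial vertex of the given edge. This leaves at most $|X_j|4^{4j}$ possibilities, together with six adjacency events when $j=1$.

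Give each event of type $j$ the weight $x_j=(4K)^{-j}$. For such an event, the product of $1-x$ over the weights $x$ of the events sharing an edge with it is at least
$$\exp\Big(-4j\sum_{i\ge1}K^ix_i\Big)=e^{-4j/3}\ge4^{-j}.$$
Since $q^{-j/2}=x_j4^{-j}$, the Lovász local lemma [AS, Lemma 5.1.1] gives a labelling with no bad event.

Finally, two label-preserving embeddings of a tree that agree on one edge agree everywhere, by property 1. This proves property 2. ∎

Pull the labels back to $Y_k$. Let $G$ be the group generated by $S$, subject to all labels of closed paths in the graphs $Y_k$. Let $\mathcal C$ be its Cayley graph, with edges $x\to xs$. Choosing the first admissible labelling at each stage makes $G$ recursively presented.

A *piece* is a labelled path with two occurrences in $\bigsqcup Y_k$ that do not differ by a label-preserving automorphism. A reduced piece in $Y_k$ has length less than $k$. Otherwise, let the second occurrence lie in $Y_j$, and apply Lemma 4 to the initial segments of length $\min(j,k)$. We get $j=k$, and the two occurrences differ by a deck transformation.

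Since $Y_k$ has girth at least $100k$, the presentation satisfies the graphical small cancellation condition $Gr'(1/100)$. We use two standard consequences [GS, §2]:

- Every label-preserving map $Y_k\to\mathcal C$ is an isometric embedding with convex image.
- Every closed path in $\mathcal C$ bounds a van Kampen diagram whose faces are labelled by simple closed paths in the graphs $Y_k$, and whose interior arcs are pieces.

Call the images of $Y_k$ *relators of rank $k$*. We identify $Y_k$ with one such image containing $e$. The others are its left translates.

**Lemma 5.** *Distinct relators of ranks $j$ and $k$ share at most $\min(j,k)$ vertices. The stabilizer of $Y_k$ in $G$ is naturally identified with $A_k$.*

*Proof.* Let $j\le k$. Suppose that the images of label-preserving maps $\iota:Y_j\to\mathcal C$ and $\iota':Y_k\to\mathcal C$ share more than $j$ vertices. Their intersection is convex, so it contains a tree with $j$ edges. By the girth bounds, this tree projects injectively to $X_j$ and to $X_k$.

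Lemma 4 shows that $j=k$ and that the two projections coincide. Hence $\iota=\iota'a$ for a deck transformation $a$. This proves the first claim.

Taking $\iota=g\iota'$ shows that the stabilizer acts by deck transformations. Conversely, for each $a\in A_k$, the map $\iota'a$ equals $g\iota'$ for a unique $g\in G$. ∎

### 4.2. Geodesic triangles

Say that a relator of rank $k$ *follows* a geodesic $\gamma$ if it contains more than $k$ vertices of $\gamma$. By convexity, these vertices form a subpath. Let $N(\gamma)$ consist of the vertices of $\gamma$, together with all vertices lying in two distinct relators that follow $\gamma$.

By Lemma 5, distinct relators following $\gamma$ have different first vertices on $\gamma$. So if $\gamma$ has length at most $r$, then at most $r$ relators follow it, all of rank at most $r$. Consequently
$$|N(\gamma)|\le(r+1)^3.\tag{6}$$

**Lemma 6.** *A simple geodesic triangle bounds a disc diagram in which the boundary of each face $\Pi$ maps into a relator $Y_\Pi$ that follows at least two sides.*

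*Proof.* Take a diagram as above. Its boundary and all face boundaries embed in $\mathcal C$, so the diagram and its closed faces are discs.

We first show that each face has at most nine maximal interior arcs. We may assume that there is more than one face. Suppress the vertices of degree two. Let $i(\Pi)$ and $b(\Pi)$ count the interior and exterior arcs of $\Pi$. Euler's formula gives Strebel's identity
$$\sum_\Pi\big(6-2b(\Pi)-i(\Pi)\big)=6+2\sum_v(\deg v-3)\ge6 .$$

We have $i(\Pi)\ge\max\{1,b(\Pi)\}$, and each interior arc is shorter than $|\partial\Pi|/100$. So a face with a positive term has exactly one exterior arc, of length greater than $|\partial\Pi|/2$. This arc is not geodesic, so it contains a corner of the triangle in its interior. There are therefore at most three positive terms, each at most 3. Hence every term is at least $-3$, and $i(\Pi)\le9$.

It follows that more than nine tenths of $\partial\Pi$ lies on the sides. A geodesic side contains at most half of $\partial\Pi$. So two sides each contain more than a fifth of it. If $Y_\Pi$ has rank $k$, then $|\partial\Pi|\ge100k$, and $Y_\Pi$ follows both of these sides. ∎

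**Lemma 7.**

1. *For a geodesic triangle with sides $\gamma_1,\gamma_2,\gamma_3$, either $\bigcap_iN(\gamma_i)\ne\emptyset$, or some relator follows two sides and meets the third.*
2. *Let $\gamma,\gamma'$ be geodesics with the same initial vertex. If a relator $Y$ follows $\gamma$ and meets $\gamma'$, then the first vertex of $\gamma'$ in $Y$ lies in $N(\gamma)$.*

*Proof.* (1) We may assume that the three sides have no common vertex. At each corner in turn, truncate the two sides at their farthest common vertex. This reduces the claim to a simple triangle.

Suppose that the second alternative fails. In the diagram of Lemma 6, each $Y_\Pi$ then follows two sides and misses the third. Let $M_i$ be the union of the closed faces whose relator misses $\gamma_i$. These three subcomplexes cover the disc, and $M_i\cap\gamma_i=\emptyset$.

By the Knaster–Kuratowski–Mazurkiewicz lemma, they have a common point, and hence a common vertex. Its image lies in three distinct relators, and each side is followed by two of them. So it lies in every $N(\gamma_i)$.

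(2) Let $p,p'$ be the first vertices of $\gamma,\gamma'$ in $Y$. We may assume $p\ne p'$. Let $x$ be the last common vertex of the initial segments ending at $p$ and $p'$. The segments from $x$ to $p$ and from $x$ to $p'$, with a geodesic from $p$ to $p'$ in $Y$, form a simple triangle.

Take a face $\Pi$ containing $p'$ in the diagram of Lemma 6. Since $Y$ meets each of the first two sides in only one vertex, $Y_\Pi\ne Y$. By Lemma 5, $Y_\Pi$ cannot follow the third side, which lies in $Y$. So $Y_\Pi$ follows $\gamma$, and $p'\in Y\cap Y_\Pi\subset N(\gamma)$. ∎

### 4.3. Rapid decay

**Lemma 8.** *For finitely supported $\phi\ge0$, the matrix $(\phi(p^{-1}q))_{p,q\in Y_k}$ has norm at most $(|A_k|+k)^{1/2}\|\phi\|_2$.*

*Proof.* For a nonnegative unit vector $\xi$ supported on $Y_k$, put $c_\xi(g)=\sum_p\xi(p)\xi(gp)\le1$. If $g\notin A_k$, this sum has at most $k$ nonzero terms by Lemma 5, so $c_\xi(g)^2\le k\sum_p\xi(p)^2\xi(gp)^2$. Summing over $g$ gives $\|c_\xi\|_2^2\le|A_k|+k$.

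For two such vectors $\xi,\eta$,
$$\sum_w\Big(\sum_p\xi(p)\eta(pw)\Big)^2=\sum_gc_\xi(g)c_\eta(g)\le|A_k|+k.$$
The lemma follows by Cauchy–Schwarz in $w$. ∎

**Proposition 9.** *If $f\in\mathbb CG$ is supported in the ball of radius $r$, then $\|f\|\le C(r+1)^{13}\|f\|_2$.*

*Proof.* Fix geodesics $[e,g]$, and put $[x,y]=x[e,x^{-1}y]$ and $N(x,y)=N([x,y])$. Let $f_1,f_2,f_3\ge0$ be supported in the ball of radius $r$, with $\|f_i\|_2=1$. We estimate
$$\Sigma=\sum_{abc=e}f_1(a)f_2(b)f_3(c).$$
This is the sum of $f_1(x^{-1}y)f_2(y^{-1}z)f_3(z^{-1}x)$ over the $G$-orbits of triples $(x,y,z)$. We split it according to Lemma 7(1).

*First alternative.* Each such orbit has a representative with $e\in N(x,y)\cap N(y,z)\cap N(z,x)$. Put
$$F_i(x,y)=f_i(x^{-1}y)\,\mathbf 1[e\in N(x,y)].$$
By (6), $\|F_i\|_{HS}^2\le(r+1)^3$. So these orbits contribute at most $\operatorname{Tr}(F_1F_2F_3)\le(r+1)^{9/2}$.

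*Second alternative.* Up to cyclic symmetry, a relator of some rank $k\le r$ follows $[y,z]$ and $[z,x]$, and meets $[x,y]$. The orbit has at least $|A_k|$ representatives for which this relator is $Y_k$. Let $p,q$ be the first and last vertices of $[x,y]$ in $Y_k$. By Lemma 7(2), $p\in N(z,x)$ and $q\in N(y,z)$.

The contribution of rank $k$ is therefore at most $|A_k|^{-1}\operatorname{Tr}(P_1P_2P_3)$, where, for $p,q\in Y_k$,
$$\begin{aligned}
P_1((x,p),(y,q))&=f_1(x^{-1}y)\,\mathbf 1\big[p,q\in[x,y]\big],\\
P_2((y,q),z)&=f_2(y^{-1}z)\,\mathbf 1\big[Y_k\text{ follows }[y,z],\ q\in N(y,z)\big],\\
P_3(z,(x,p))&=f_3(z^{-1}x)\,\mathbf 1\big[Y_k\text{ follows }[z,x],\ p\in N(z,x)\big].
\end{aligned}$$

Let $n_k(g)$ be the number of relators of rank $k$ that follow $[e,g]$. For $i=2,3$,
$$\|P_i\|_{HS}^2\le(r+1)^3|A_k|\sum_gf_i(g)^2n_k(g).$$

To bound $P_1$, write $x=pu$ and $y=qv$. The $(u,v)$ block of $P_1$ is $(\phi_{u,v}(p^{-1}q))_{p,q\in Y_k}$, where
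$$\phi_{u,v}(w)=f_1(u^{-1}wv)\,\mathbf 1\big[u^{-1},u^{-1}w\in[e,u^{-1}wv]\big].$$
The element $g=u^{-1}wv$ and two vertices of $[e,g]$ determine $(u,w,v)$. So $\sum_{u,v}\|\phi_{u,v}\|_2^2\le(r+1)^2$. The norm of a block matrix is at most the $\ell^2$-norm of its block norms. Lemma 8 therefore gives
$$\|P_1\|\le(|A_k|+k)^{1/2}(r+1)\le6(r+1)^9.$$

Now use $\operatorname{Tr}(P_1P_2P_3)\le\|P_1\|\|P_2\|_{HS}\|P_3\|_{HS}$. Sum over $k$, using Cauchy–Schwarz and $\sum_kn_k(g)\le r$. The result is at most $6(r+1)^{13}$. Adding the three cyclic cases and the first alternative, we get $\Sigma\le19(r+1)^{13}$.

*Passage to the operator norm.* Apply this bound with $2r$ in place of $r$. It gives a constant $C_0\ge1$ such that
$$\|f*f\|_2\le C_0(r+1)^{13}\|f\|_2^2$$
for every $f$ supported in the ball of radius $r$. If $f$ is self-adjoint, the numbers $a_j=\|f^{*2^j}\|_2^{2^{-j}}$ converge to $\|f\|$, because the canonical trace is faithful. They satisfy
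$$a_{j+1}\le\big(C_02^{13j}(r+1)^{13}\big)^{2^{-j-1}}a_j .$$
Multiplying these inequalities gives $\|f\|\le2^{13}C_0(r+1)^{13}\|f\|_2$. A general $f$ is handled through its self-adjoint and skew-adjoint parts. ∎

### 4.4. No length function is metric

Let $\mathcal R_k\cong G/A_k$ be the set of relators of rank $k$. Define
$$V:\ell^2(\mathcal R_k)\to\ell^2(G),\qquad V\delta_Y=|Y_k|^{-1/2}1_Y.$$
Then $VV^*$ has matrix $(f_k(x^{-1}y))_{x,y}$, where
$$f_k(g)=\frac{\#\{Y\in\mathcal R_k:e,g\in Y\}}{|Y_k|}.$$
Exactly $|Y_k|/|A_k|$ relators of rank $k$ contain $e$. So $f_k$ is finitely supported and $0\le f_k\le k^{-16}$.

Inversion in $G$ conjugates $VV^*$ to left convolution by $f_k$, and it fixes every length function. In particular, $\|f_k\|=\|V\|^2\ge1$.

*The columns of $V$ are nearly orthonormal.* Write $V^*V=1+E$, where $E$ has zero diagonal and $E(Y,Y')=|Y\cap Y'|/|Y_k|$ otherwise. The operator $E$ is the compression of the matrix $(\psi(x^{-1}y))$ to the right $A_k$-invariant functions, where
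$$\psi(g)=\mathbf 1[g\notin A_k]\,\frac{|Y_k\cap gY_k|}{|Y_k|\,|A_k|}.$$
By Lemma 5 and the identity $\sum_g|Y_k\cap gY_k|=|Y_k|^2$, we have $\|\psi\|_2^2\le k/|A_k|^2\le k^{-31}$. By (5), $\psi$ is supported in a ball of radius $Ck$. Proposition 9 gives
$$\|E\|\le Ck^{13}k^{-31/2}=Ck^{-5/2}.$$
In particular, $\|V\|\le C$.

*The commutators are bounded.* Let $h$ be a real 1-Lipschitz function on the vertices of $\mathcal C$, and let $h_Y$ be its mean on $Y$. Define
$$W\delta_Y=|Y_k|^{-1/2}(h-h_Y)1_Y.$$
Comparing matrix entries gives $[h,VV^*]=WV^*-VW^*$.

The diagonal entries of $W^*W$ are the variances $\operatorname{Var}_Y(h)$. Its other entries are bounded in modulus by those of $(\operatorname{diam}Y_k)^2E$. By (5),
$$\|W\|^2\le C+Ck^2\|E\|\le C.$$
Hence $\|[h,VV^*]\|\le C$, uniformly in $h$ and $k$.

Now let $\ell$ be any length function on a countable group $G'\supset G$. On $\ell^2(G')$, the matrix $(f_k(x^{-1}y))$ is block diagonal over the cosets $tG$. On each coset, $x\mapsto\ell(tx)$ is Lipschitz with constant $\max_{s\in S}\ell(s)$. Therefore $\sup_kL_\ell(f_k)<\infty$. Lemma 1, applied to $f_k/\|f_k\|$, shows that $\ell$ is not metric.

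Finally, $G$ embeds in a finitely presented group by Higman's embedding theorem. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

By Section 2 it suffices to treat a word length $\ell$. As in [Kl], we average over an abelian subgroup and estimate lengths by inserting letters into geodesic words. The following lemma shows that one-sided estimates suffice.

**Lemma 10.** *Let $\mu_n$ be finitely supported probability measures on an abelian subgroup, with $\max\mu_n\to0$. Suppose that for all $n$, all $x\in G$ and both signs,*
$$\sum_g\mu_n(g)\big(\ell(x)-\ell(g^{\pm1}x)\big)_+^2\le C.\tag{7}$$
*Then $\ell$ is not metric.*

*Proof.* Since the subgroup is amenable, $\|\mu_n\|=1$. For unit vectors $\xi,\eta$,
$$|\langle[\ell,\mu_n]\xi,\eta\rangle|\le\sum_{g,x}\mu_n(g)\,|\ell(gx)-\ell(x)|\,|\xi(x)|\,|\eta(gx)|.$$
By Cauchy–Schwarz and (7), the terms with $\ell(x)\ge\ell(gx)$ sum to at most $\sqrt C$. So do the remaining terms, after substituting $y=gx$. Lemma 1 applies. ∎

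### 5.1. Heights of geodesics

In cases 1 and 2, write $G=A\rtimes\mathbb Z$ with $(a,n)(a',n')=(a+t^na',n+n')$. The *heights* of a word are the $\mathbb Z$-coordinates of its prefixes, including the empty prefix. Inserting a word for $(t^{-j}g,0)$ at height $j$ adds $g$ to the $A$-coordinate.

**Lemma 11.** *Possibly after replacing $t$ by $t^{-1}$, there are $\Lambda>1$ and a nonzero symmetric subadditive function $|\cdot|:A\to[0,\infty)$ with $|ta|=\Lambda|a|$ and the following property. If a geodesic word for $(a,n)$ has maximal height $m$, then $|a|\le C\Lambda^m$.*

*Proof. Case 1.* Let $E$ be the finite set of $A$-coordinates of the generators. Let $A_j$ be the subgroup generated by the sets $t^iE$ with $i\le j$.

Suppose that $A_0=A$, and that the same holds with $t^{-1}$ in place of $t$. Then for large $M$, the subgroup generated by $E,tE,\dots,t^ME$ is invariant under $t^{\pm1}$. It therefore equals $A$, a contradiction. So we may assume $A_0\ne A$. The function $|a|=\inf\{2^j:a\in A_j\}$ works, with $\Lambda=2$.

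*Case 2.* Take $|a|=|\chi(a)|$, where $\chi$ is a complex eigenfunctional of $t$ whose eigenvalue has modulus $\Lambda>1$.

We use the standard distortion bound $\ell(a,0)\le C\log(2+\|a\|)$. To see it, split $a=a_++a_-$ into expanding and contracting parts, and round $t^{-j}a_+$ to a nearest lattice point $b_j$. Then $b_0=\sum_{j\ge0}t^j(b_j-tb_{j+1})$ is an expansion of logarithmic length with bounded digits. Treat $a_-$ in the same way, using $t^{-1}$.

Let $J$ bound the height changes of the generators. For $h\le m$, let $\nu(h)$ count the prefixes of the geodesic word with height at least $h$. These prefixes form $c$ maximal consecutive runs, where
$$1\le c\le1+\nu(h-J)-\nu(h).$$
Each run begins and ends at heights in $[h,h+J)$, except possibly at the two ends of the word.

Replace the subword spanned by each run by a shortest word for $(0,j)$, where $j$ is its height change. This removes $\nu(h)-c$ letters and adds at most $C(c+m-h)$. Seen from the height at the start of a run, the resulting error in $A$ has Euclidean norm at most $C^{m-h+1}\nu(h)$. It can be corrected by inserting $C(1+m-h+\log\nu(h))$ letters.

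Since the original word is geodesic, $\nu(h)\le C(c+m-h+\log\nu(h))$. Absorbing the logarithm and using the bound on $c$, we get
$$\nu(h)\le\vartheta\,\nu(h-J)+m-h+1$$
for a constant $\vartheta<1$. Since $\nu$ is bounded, iteration gives $\nu(h)\le C(m-h+1)$. Therefore $|a|\le C\sum_{h\le m}\nu(h)\Lambda^h\le C\Lambda^m$. ∎

### 5.2. Cases 1 and 2

Rescale $|\cdot|$ so that some $b\in A$ has $|b|=1$. Choose an integer $p$ with $M=\Lambda^p\ge10$.

For $N\ge2$, let $u_1,u_2,u_3$ be independent uniform integers in $[1,N^4]$, $[1,N^2]$ and $[1,N^3]$ respectively. Put
$$w_1=N^4+u_1,\qquad w_2=w_1-u_2,\qquad w_3=w_2-u_3,\qquad g=\sum_{i=1}^3t^{pw_i}b.$$
Then $w_1>w_2>w_3>0$. If two triples first differ at index $i$, the triangle inequality gives
$$|g-g'|\ge\tfrac12M^{\max(w_i,w_i')}.\tag{8}$$
So the law $\mu_N$ of $g$ is uniform on $N^9$ elements.

Fix $x=(a,n)$ and a sign, and let $\Delta=\log_M\max\{1,|a\pm g|\}$. By Lemma 11, a geodesic word for $g^{\pm1}x$ reaches height at least $p\Delta-C$. It starts at height 0 and has bounded steps. So it passes within $C(1+(w_1-\Delta)_+)$ of each height $pw_i$. Inserting three conjugates of $\mp b$ gives
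$$\ell(x)-\ell(g^{\pm1}x)\le C(1+Z),\qquad\text{where }Z=(w_1-1-\Delta)_+.$$

Let $\mathcal E_i$ be the event $\Delta<w_i-1$. Two outcomes in $\mathcal E_i$ satisfy $|g-g'|<\frac15M^{\max(w_i,w_i')}$. By (8), they agree in their first $i$ indices. Therefore
$$\mathbb P(\mathcal E_1)\le N^{-4},\qquad\mathbb P(\mathcal E_2)\le N^{-6},\qquad\mathbb P(\mathcal E_3)\le N^{-9}.$$

We have $Z=0$ outside $\mathcal E_1$, $Z\le N^2$ outside $\mathcal E_2$, $Z\le2N^3$ outside $\mathcal E_3$, and $Z\le2N^4$ always. Hence $\mathbb EZ^2\le1+4+4$. This proves (7), and Lemma 10 applies.

### 5.3. Case 3

Fix a word metric on $Q$. Since $Q$ is not virtually cyclic, its balls satisfy $|B_r|\ge c(r+1)^2$ for some $c>0$ [Ma, Chapter 3]. Fix $0\ne b\in K$, and let $b_w$ be its copy at $w\in Q$. Let $\mu_n$ be uniform on $\{b_w:w\in B_n\}$.

Let $x\in K\wr Q$ have lamp support $P$. Put $r_w=0$ for $w\notin P$, and
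$$r_w=\operatorname{dist}\big(w,(P\setminus\{w\})\cup\{e\}\big)\quad\text{for }w\in P.$$
A geodesic word for $b_w^{\pm1}x$ projects to a path in $Q$ that starts at $e$ and passes within bounded distance of every lit lamp of $b_w^{\pm1}x$. Inserting one conjugate of $\mp b$ therefore gives
$$\ell(x)-\ell(b_w^{\pm1}x)\le C(1+r_w).$$

The open balls of radius $r_w/2$ about the points $w\in P$ are pairwise disjoint. Suppose that $w\in B_n$ and $r_w>0$. Since $r_w\le\operatorname{dist}(w,e)$, the open ball about $w$ contains a closed ball of radius $\lfloor r_w/5\rfloor$ that lies in $B_n$: move the centre that many steps towards $e$.

The growth bound now gives $\sum_{w\in B_n}r_w^2\le C|B_n|$. This proves (7) and completes the proof of Theorem C. ∎
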